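# Convergence of Relaxed Martingale Optimal Transport Problems: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Obłój showed that a multi-step, multi-dimensional *martingale optimal transport* (MOT) problem is the limit of problems with perturbed marginals and a relaxed martingale constraint. For one step on the real line, they also bounded the error. We give short, self-contained proofs of both results. The convergence theorem follows from one explicit coupling and one passage to the limit, for all continuous payoffs of linear growth. The error bound originally rested on the theory of dual attainment for MOT. We obtain it, with explicit constants, from a finite linear program by testing the convex order against a single function $|\cdot-m|$.

*Keywords:* martingale optimal transport, martingale relaxation, exact penalty, linear programming.

## 1. Introduction

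An *optimal transport* problem asks for the best joint law of random variables whose individual laws $\mu_1,\dots,\mu_N$ are prescribed. In the MOT problem, these variables must also form a martingale. The largest expected payoff is then a model-independent upper bound on the price of an option, see Beiglböck, Henry-Labordère and Penkner [2].

For finitely supported marginals this is a *linear programming* (LP) problem, which suggests discretizing general marginals. However, the discretized marginals may admit no martingale. Even when they do, the values need not converge. They converge for one step on the line, see Backhoff-Veraguas and Pammer [1] and Wiesel [11], but Brückerhoff and Juillet [6] gave a counterexample in higher dimensions.

Guo and Obłój [8] avoid both difficulties by allowing a small drift. Their main theorem, [8, Theorem 2.2], gives the convergence of the relaxed problems, and [8, Theorem 2.5] gives a rate. We reprove both at full strength.

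1. **Convergence.** The proof in [8] realizes couplings as functions of auxiliary Gaussian variables, through a coordinatewise quantile construction. It transfers plans in both directions between the exact and perturbed marginals, and then studies the value as a function of the relaxation parameter. We keep its two underlying ideas, coupling and compactness, and drop these steps. A product formula gives the coupling, only one direction of transfer is needed, and one inequality identifies the limits of both values and optimizers.

   The gain here is economy, and the ingredients are not new. The product formula is the *shadow* of Eckstein and Nutz [7]. For two marginals, the drift estimate appears in [11, Section 3] and in Mattesini and Wiesel [9], who also record the standard compactness argument for exact martingales.

2. **Rate.** The proof in [8] invokes the Lipschitz dual optimizers of Beiglböck, Lim and Obłój [4]. Their construction in turn uses the irreducible decomposition of [3] and the quasi-sure dual attainment of [5]. We replace this entire chain by the elementary proof of Proposition 3.3, which is, to our knowledge, new.

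The rest of this section fixes the setting. Section 2 states the theorems, Section 3 proves them, and Section 4 gives a further consequence.

### 1.1. Preliminaries

Fix $N\ge2$ and $d\ge1$, and put $\Omega:=\mathbb R^d$. All Euclidean spaces carry the $\ell_1$ norm $|\cdot|$. Let $S_1,\dots,S_N$ be the coordinate maps on $\Omega^N$, and let $\mathcal P$ be the set of probability measures on $\Omega$ with finite first moment. For $\boldsymbol\mu=(\mu_k)_{1\le k\le N}\in\mathcal P^N$, let $\mathcal P(\boldsymbol\mu)$ be the set of laws on $\Omega^N$ under which $S_k\sim\mu_k$ for each $k$. The Wasserstein distance and its product version are
$$
\mathcal W(\mu,\nu):=\inf\big\{\mathbb E|X-Y|:\ X\sim\mu,\ Y\sim\nu\big\},\qquad
\mathcal W^\oplus(\boldsymbol\mu,\boldsymbol\nu):=\sum_{k=1}^N\mathcal W(\mu_k,\nu_k).
$$
The infimum is attained, see [10, Theorem 4.1]. Clearly $|\int f\,d\mu-\int f\,d\nu|\le \mathrm{Lip}(f)\,\mathcal W(\mu,\nu)$. Hence convergence under $\mathcal W$ implies weak convergence and convergence of first absolute moments.

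Beyond this, the convergence theorem uses only disintegration and the theorems of Prokhorov and portmanteau. The rate also uses finite-dimensional LP duality and Lévy's upward theorem for conditional expectations.

**Notations.** We write $x_{1:k}:=(x_1,\dots,x_k)$ and $\mathbb E_{\mathbb P}[f]:=\int f\,d\mathbb P$. A function $f$ has *linear growth* if $|f(x)|\le C(1+|x|)$ for some $C$.

## 2. Main results

**Definition 2.1** ([8]). For $\varepsilon\ge0$, the set $\mathcal M_\varepsilon(\boldsymbol\mu)$ of *$\varepsilon$-approximating martingale measures* consists of those $\mathbb P\in\mathcal P(\boldsymbol\mu)$ for which
$$
\mathbb E_{\mathbb P}\Big[\big|\mathbb E_{\mathbb P}[S_{k+1}\mid S_{1:k}]-S_k\big|\Big]\le\varepsilon,\qquad k=1,\dots,N-1 .
$$

Equivalently, for each such $k$,
$$
\mathbb E_{\mathbb P}\big[h(S_{1:k})\cdot(S_{k+1}-S_k)\big]\le\varepsilon
\quad\text{for all Borel } h:\Omega^k\to[-1,1]^d. \tag{2.1}
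$$
Indeed, the left-hand side is largest when $h$ is the coordinatewise sign of the conditional drift. It suffices to check (2.1) for continuous $h$, because every Borel $h$ is an almost sure limit of continuous maps into $[-1,1]^d$, and dominated convergence applies.

Given a payoff $c:\Omega^N\to\mathbb R$, the relaxed MOT problem is
$$
\mathsf P_\varepsilon(\boldsymbol\mu):=\sup_{\mathbb P\in\mathcal M_\varepsilon(\boldsymbol\mu)}\mathbb E_{\mathbb P}[c].
$$
Let $\mathcal P^\preceq_\varepsilon$ be the set of $\boldsymbol\mu$ with $\mathcal M_\varepsilon(\boldsymbol\mu)\ne\emptyset$. We omit the subscript when $\varepsilon=0$, so that $\mathsf P(\boldsymbol\mu)$ is the MOT problem. We write $\mathsf P^c_\varepsilon$ when the payoff needs to be displayed.

**Theorem 2.2.** *Let $\boldsymbol\mu\in\mathcal P^\preceq$, and let $\boldsymbol\mu^n\in\mathcal P^N$ satisfy $r_n:=\mathcal W^\oplus(\boldsymbol\mu^n,\boldsymbol\mu)\to0$. Then $\boldsymbol\mu^n\in\mathcal P^\preceq_{r_n}$ for every $n$. Suppose moreover that $c$ is continuous with linear growth and that $r_n\le\varepsilon_n\to0$.*

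(i) *The values converge: $\mathsf P_{\varepsilon_n}(\boldsymbol\mu^n)\to\mathsf P(\boldsymbol\mu)$.*

(ii) *Each problem $\mathsf P_{\varepsilon_n}(\boldsymbol\mu^n)$ has an optimizer $\mathbb P_n$. Any sequence of such optimizers is tight, and all its weak limit points are optimizers for $\mathsf P(\boldsymbol\mu)$. If $\mathsf P(\boldsymbol\mu)$ has only one optimizer, then $\mathbb P_n$ converges weakly to it.*

**Remark 2.3.** Theorem 2.2 of [8] is the case of Lipschitz $c$. The variant in [8, Remark 2.3] assumes only that $c$ is Lipschitz on $E^N$, where $E$ is a closed set carrying all $\mu^n_k$. Such a set also carries each $\mu_k$, so this variant follows by taking a Lipschitz extension of $c|_{E^N}$.

**Theorem 2.4.** *In the setting of Theorem 2.2, let $N=2$ and $d=1$, and write $\boldsymbol\mu=(\mu,\nu)$ and $\boldsymbol\mu^n=(\mu^n,\nu^n)$. Assume that $\nu$ has a finite second moment, that $c$ is $L$-Lipschitz, and that for some $K\ge0$ all the maps $y\mapsto c(x,y)-Ky^2/2$ are concave. Then, for every $n$ and every $R>0$,*
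$$
-L\varepsilon_n\ \le\ \mathsf P_{\varepsilon_n}(\mu^n,\nu^n)-\mathsf P(\mu,\nu)\ \le\ (3L+2KR)\,\varepsilon_n+\frac K2\,T(R),
$$
*where $T(R):=\int_{\{|y|>R\}}(|y|-R)^2\,\nu(dy)$.*

If $\partial^2_{yy}c$ is bounded, take $K:=\sup|\partial^2_{yy}c|$. The error is then at most $C\inf_{R>0}\{(R+1)\varepsilon_n+T(R)\}$ with $C=\max(3L,2K)$, which is [8, Theorem 2.5]. In particular, it is $O(\varepsilon_n)$ when $\nu$ has bounded support.

## 3. Proofs

### 3.1. Convergence of the relaxed problems

The first lemma moves a plan to new marginals, and the second passes to the limit.

**Lemma 3.1.** *Let $\mathbb P\in\mathcal M_\varepsilon(\boldsymbol\mu)$, $\boldsymbol\nu\in\mathcal P^N$ and $r:=\mathcal W^\oplus(\boldsymbol\mu,\boldsymbol\nu)$. There is $\mathbb Q\in\mathcal M_{\varepsilon+r}(\boldsymbol\nu)$ with $\mathcal W(\mathbb P,\mathbb Q)\le r$.*

*Proof.* Let $\mu_k(dx)\,\kappa_k(x,dy)$ be a coupling attaining $\mathcal W(\mu_k,\nu_k)$. Give $(X,Y)\in\Omega^N\times\Omega^N$ the law
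$$
\mathbb P(dx)\,\kappa_1(x_1,dy_1)\cdots\kappa_N(x_N,dy_N),
$$
and let $\mathbb Q$ be the law of $Y$. Then $Y_k\sim\nu_k$ and $\mathbb E|X-Y|=r$. For $h$ as in (2.1), the product form gives $\mathbb E[h(Y_{1:k})\mid X]=\bar h(X_{1:k})$ for a Borel map $\bar h:\Omega^k\to[-1,1]^d$. Hence
$$
\begin{aligned}
\mathbb E\big[h(Y_{1:k})\cdot(Y_{k+1}-Y_k)\big]
&\le\mathbb E\big[h(Y_{1:k})\cdot(X_{k+1}-X_k)\big]+r\\
&=\mathbb E\big[\bar h(X_{1:k})\cdot(X_{k+1}-X_k)\big]+r\ \le\ \varepsilon+r .\qquad\square
\end{aligned}
$$

**Lemma 3.2.** *Let $\mathbb P_n\in\mathcal M_{\varepsilon_n}(\boldsymbol\mu^n)$, where $\varepsilon_n\to\varepsilon$ and $\mathcal W^\oplus(\boldsymbol\mu^n,\boldsymbol\mu)\to0$. Then $(\mathbb P_n)$ is tight. If a subsequence converges weakly to $\mathbb P$, then $\mathbb P\in\mathcal M_\varepsilon(\boldsymbol\mu)$, and along it $\mathbb E_{\mathbb P_n}[f]\to\mathbb E_{\mathbb P}[f]$ for every continuous $f$ of linear growth.*

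*Proof.* Put $w:=1+\sum_k|S_k|$. The expectations $\mathbb E_{\mathbb P_n}[w]$ depend only on the marginals and converge to $1+\sum_k\int|x|\,d\mu_k$. Markov's inequality gives tightness.

Pass to a subsequence with weak limit $\mathbb P$. Then $\mathbb P$ has marginals $\boldsymbol\mu$, so $\mathbb E_{\mathbb P_n}[w]\to\mathbb E_{\mathbb P}[w]$. If $f$ is continuous and $|f|\le Cw$, then $Cw\pm f$ are continuous and non-negative, whence
$$
\liminf_n\mathbb E_{\mathbb P_n}[Cw\pm f]\ge\mathbb E_{\mathbb P}[Cw\pm f].
$$
Thus $\mathbb E_{\mathbb P_n}[f]\to\mathbb E_{\mathbb P}[f]$. In particular, (2.1) passes to the limit for continuous $h$. $\square$

*Proof of Theorem 2.2.* Take any $\mathbb P\in\mathcal M(\boldsymbol\mu)$. Lemma 3.1 gives $\mathbb Q_n\in\mathcal M_{r_n}(\boldsymbol\mu^n)$ converging weakly to $\mathbb P$. In particular $\boldsymbol\mu^n\in\mathcal P^\preceq_{r_n}$, and $\mathbb Q_n$ is admissible for $\mathsf P_{\varepsilon_n}(\boldsymbol\mu^n)$. For fixed $n$, Lemma 3.2 applied to a maximizing sequence yields an optimizer.

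Let $(\mathbb P_n)$ be any sequence of optimizers. By Lemma 3.2 it is tight, the weak limit $\mathbb P_*$ of any convergent subsequence lies in $\mathcal M(\boldsymbol\mu)$, and along that subsequence
$$
\mathbb E_{\mathbb P_*}[c]=\lim_n\mathbb E_{\mathbb P_n}[c]\ \ge\ \lim_n\mathbb E_{\mathbb Q_n}[c]=\mathbb E_{\mathbb P}[c].
$$
Since $\mathbb P$ was arbitrary, $\mathbb P_*$ is optimal, and the values converge to $\mathsf P(\boldsymbol\mu)$ along the subsequence. By Prokhorov's theorem, every subsequence has a further convergent one. This proves (i) and (ii). $\square$

### 3.2. The rate of convergence: $N=2$ and $d=1$

For a Lipschitz payoff $g$ and $r=\mathcal W^\oplus(\boldsymbol\mu,\boldsymbol\nu)$, Lemma 3.1 gives
$$
\mathsf P^g_\varepsilon(\boldsymbol\mu)\le\mathsf P^g_{\varepsilon+r}(\boldsymbol\nu)+\mathrm{Lip}(g)\,r. \tag{3.1}
$$
It remains to bound the gain from relaxing the constraint at fixed marginals.

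We charge a price $\lambda$ per unit of drift, as in [11] and [9]. For payoffs concave in $y$, we show that an optimizer has no drift at all once $\lambda$ exceeds the Lipschitz constant in $y$. The functions $v_x$ below also play a central role in [4]. Here they need only be compared at one point.

**Proposition 3.3.** *Let $(\mu,\nu)\in\mathcal P^\preceq$. Let $g:\mathbb R^2\to\mathbb R$ be Lipschitz, with $g(x,\cdot)$ concave and $M$-Lipschitz for every $x$. Then*
$$
\mathsf P^g_\varepsilon(\mu,\nu)\le\mathsf P^g(\mu,\nu)+M\varepsilon\qquad\text{for all }\varepsilon\ge0 .
$$

*Proof. Step 1: Finite supports.* Suppose that $\mu$ and $\nu$ have finite supports $A$ and $B$. Fix $\lambda>M$ and consider the following LP problem in the variables $p\in\mathcal P(\mu,\nu)$ and $s^\pm\in\mathbb R_+^A$:
$$
\begin{aligned}
\max\quad&\sum_{x,y}p(x,y)\,g(x,y)-\lambda\sum_x(s_x^++s_x^-)\\
\text{s.t.}\quad&\sum_yp(x,y)(y-x)=s_x^+-s_x^-\quad\text{for }x\in A .
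\end{aligned}
$$
It is feasible and bounded, so it has an optimizer $(p,s^+,s^-)$. Taking positive and negative parts of the drift of an $\varepsilon$-approximating measure shows that its value is at least $\mathsf P^g_\varepsilon(\mu,\nu)-\lambda\varepsilon$. We claim that $p$ is a martingale measure. The value is then at most $\mathsf P^g(\mu,\nu)$, and letting $\lambda\downarrow M$ completes this step.

Let $B_x:=\{y:p(x,y)>0\}$, and let $b(x)$ be the conditional mean of $y$ given $x$ under $p$. LP duality and complementary slackness provide multipliers $\varphi,H:A\to\mathbb R$ and $\psi:B\to\mathbb R$ with two properties.

- The concave function $v_x(y):=g(x,y)-H(x)(y-x)-\varphi(x)$ satisfies $v_x\le\psi$ on $B$, with equality on $B_x$.
- If $b(x)>x$, then $s^+_x>0$ and so $H(x)=\lambda$. If $b(x)<x$, then $s^-_x>0$ and so $H(x)=-\lambda$.

Let $m$ be the leftmost minimizer of $\psi$ on $B$. For every $y\in B_x$,
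$$
v_x(y)=\psi(y)\ge\psi(m)\ge v_x(m),\qquad\text{and } v_x(y)>v_x(m)\text{ if }y<m. \tag{3.2}
$$
By concavity of $v_x$, the set $B_x$ therefore cannot contain points $y<m<y'$. Thus $|\cdot-m|$ is affine on the convex hull of each $B_x$, and
$$
\int|y-m|\,\nu(dy)=\int|b(x)-m|\,\mu(dx).
$$

If $b(x)>x$, then $v_x$ is strictly decreasing because $\lambda>M$. So (3.2) forces $B_x\subset(-\infty,m]$, and $x<b(x)\le m$. Likewise, if $b(x)<x$, then $v_x$ is strictly increasing and $m\le b(x)<x$. In every case $b(x)$ lies between $x$ and $m$. Consequently
$$
\int|y-m|\,\nu(dy)=\int|x-m|\,\mu(dx)-\int|b(x)-x|\,\mu(dx).
$$
Since $(\mu,\nu)$ admits a martingale measure, Jensen's inequality gives $\int|y-m|\,d\nu\ge\int|x-m|\,d\mu$. Hence $b(x)=x$ on $A$, as claimed.

*Step 2: General marginals.* Let $(X,Y)$ have a law in $\mathcal M(\mu,\nu)$, and enumerate the rationals as $(q_i)_{i\ge1}$. Let $\mathcal G_j$ be the $\sigma$-field generated by the events $\{X\le q_i\}$, $i\le j$. Let $\mathcal H_j$ be generated by $\mathcal G_j$ and the events $\{Y\le q_i\}$, $i\le j$.

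The variables $X_j:=\mathbb E[X\mid\mathcal G_j]$ and $Y_j:=\mathbb E[Y\mid\mathcal H_j]$ take finitely many values and satisfy $\mathbb E[Y_j\mid\mathcal G_j]=X_j$. By Lévy's theorem they converge in $L^1$ to $X$ and $Y$. Their laws therefore form a finitely supported pair $\boldsymbol\eta^j\in\mathcal P^\preceq$ with $\rho_j:=\mathcal W^\oplus(\boldsymbol\eta^j,(\mu,\nu))\to0$. By (3.1) and Step 1,
$$
\mathsf P^g_\varepsilon(\mu,\nu)\le\mathsf P^g(\boldsymbol\eta^j)+M(\varepsilon+\rho_j)+\mathrm{Lip}(g)\,\rho_j .
$$
Finally, $\mathsf P^g(\boldsymbol\eta^j)\le\mathsf P^g_{\rho_j}(\boldsymbol\eta^j)$, and the latter converges to $\mathsf P^g(\mu,\nu)$ by Theorem 2.2. $\square$

**Remark 3.4.** The constant $M$ is optimal. Let $\mu$ and $\nu$ be uniform on $\{\pm1\}$ and $\{\pm2\}$, and let $g(x,y)=-|y-2x|$, so that $M=1$. A plan giving mass $q$ to $\{y=2x\}$ has drift $|4q-3|$ and payoff $4q-4$. Hence $\mathsf P^g_\varepsilon(\mu,\nu)=\mathsf P^g(\mu,\nu)+\varepsilon$ for $\varepsilon\le1$.

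*Proof of Theorem 2.4.* As in [8], we subtract a quadratic and cap the slope. We do the latter by a sup-convolution. Put $\tilde c(x,y):=c(x,y)-Ky^2/2$, $M:=L+KR$ and
$$
g(x,y):=\sup_{z\in\mathbb R}\big\{\tilde c(x,z)-M|z-y|\big\}.
$$
With $t=|z-y|$, one has
$$
\tilde c(x,z)-\tilde c(x,y)-Mt\ \le\ K(|y|-R)\,t-\frac K2t^2 .
$$
Maximizing over $t\ge0$ gives the upper bound, and $z=y$ the lower bound, in
$$
0\le g(x,y)-\tilde c(x,y)\le\frac K2\big((|y|-R)^+\big)^2. \tag{3.3}
$$
In particular $g$ is finite. By its definition, it is $L$-Lipschitz in $x$ and $M$-Lipschitz in $y$. It is concave in $y$, being the supremum over $z$ of a function jointly concave in $(y,z)$.

The expectations of $c$ and $\tilde c$ differ by the same finite constant under all plans in $\mathcal P(\mu,\nu)$. So (3.3) and Proposition 3.3 give, at the marginals $(\mu,\nu)$,
$$
\mathsf P^c_\varepsilon-\mathsf P^c=\mathsf P^{\tilde c}_\varepsilon-\mathsf P^{\tilde c}
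\le\mathsf P^g_\varepsilon-\mathsf P^g+\frac K2T(R)
\le(L+KR)\,\varepsilon+\frac K2T(R). \tag{3.4}
$$
Two applications of (3.1), together with $r_n\le\varepsilon_n$, yield
$$
\mathsf P^c(\mu,\nu)-L\varepsilon_n\le\mathsf P^c_{\varepsilon_n}(\mu^n,\nu^n)\le\mathsf P^c_{2\varepsilon_n}(\mu,\nu)+L\varepsilon_n .
$$
We conclude by taking $\varepsilon=2\varepsilon_n$ in (3.4). $\square$

## 4. Summary and possible extensions

The convergence theorem of [8] needs only two facts: every martingale measure is a limit of admissible relaxed plans, and every limit of such plans is a martingale measure. The rate needs one more. In the penalized problem all drifts point towards a common point, and the convex order then forces them to vanish.

The explicit constants also give a rate without any assumption on second derivatives. Let $c$ be $L$-Lipschitz, and let $(\mu,\nu)\in\mathcal P^\preceq$ be supported in $[-R,R]$. For $K>0$, consider the Moreau envelope
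$$
c_K(x,y):=\inf_{t\in\mathbb R}\{c(x,y+t)+Kt^2/2\}.
$$
It is $L$-Lipschitz and satisfies $c-L^2/(2K)\le c_K\le c$. Moreover,
$$
c_K(x,y)-Ky^2/2=\inf_{z\in\mathbb R}\{c(x,z)+Kz^2/2-Kzy\}
$$
is concave in $y$. Applying (3.4) to $c_K$ and optimizing over $K$ gives
$$
\mathsf P_\varepsilon(\mu,\nu)-\mathsf P(\mu,\nu)\le L\varepsilon+L\sqrt{2R\varepsilon}.
$$
By (3.1), the MOT values of two such pairs at distance $r$ differ by at most $2Lr+L\sqrt{2Rr}$. Mattesini and Wiesel [9] obtain the same exponent in higher dimensions under additional density and non-degeneracy assumptions.

The proof of Proposition 3.3 uses the order of the real line and treats a single step. We do not know whether it has an equally simple counterpart for $N>2$.
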